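# How far CL3 extends: completeness with corecurrence, and the non-axiomatizability of computability logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that CL3 axiomatizes the finite-depth, elementary-base fragment of computability logic, with Δ₂ counter-interpretations. We extend this theorem, in the same semantics, to arbitrarily nested branching corecurrence. We replace the Δ₂ counter-interpretations by a single low one, and determine exactly which Turing degrees suffice. Adding instead any of the other five branching or parallel infinitary operators makes validity Π¹₁-hard. Hence full computability logic has no effective axiomatization. We also give the corresponding classification for the later semantics with arbitrary universes.

## 1. Known results and new results

Write ! and ? for branching recurrence and corecurrence, and ⋀x and ⋁x for the parallel quantifiers. Parallel recurrence !ₚ and corecurrence ?ₚ are vacuous ⋀ and ⋁. Formulas are in negation normal form, so ? amounts to a negative occurrence of !. *Elementary* letters stand for predicates and *general* letters for games.

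There are three notions of validity.

- In [2] the universe is ℕ and each constant names itself. A sentence is **valid** if, for every interpretation, some machine wins it.
- It is **uniformly valid** if one machine wins it under all these interpretations.
- Later work [4, 8] allows any nonempty universe, in which an element may have several names or none. A sentence is **logically valid** if one machine wins it under every interpretation in every universe.

The best previous results known to me are all due to Japaridze.

- **CL3** [2, Theorem 5.9] is sound and complete for validity. It has elementary letters, the classical operators, and the choice connectives and quantifiers ⊓, ⊔. Proofs effectively yield uniform solutions. Each unprovable formula has a counter-interpretation by finitary Δ₂ predicates.
- **CL4** [3] adds general letters, with the same conclusions and the same Δ₂ bound. Adding recurrences is left there as a problem.
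- **CL12** [4] is sound and complete for logical validity of formulas !A₁∧…∧!Aₙ→B, where the Aᵢ and B are CL3-formulas with equality and function letters.
- **CL15** [5] treats nested ! and ?, but has no quantifiers or choice operators.

Of an axiomatization of the full language, the survey [7, §6.1] says that "it is not known if such an axiomatization exists in principle."

Call a sentence **tame** if it is built from literals using the operators of CL3, ? and ⋁, and no general letter lies in the scope of ?. Section 3 defines two finitary calculi, **N** and **L**.

**Theorem 1.** For a tame sentence F without ⋁, the following are equivalent: N proves F; F is valid; F is uniformly valid. Moreover:

- **(a)** A uniform solution can be computed from a proof.
- **(b)** Every PA degree computes a *single* finitary interpretation under which *all* unprovable sentences of this language are incomputable. General letters are interpreted as games ⊓u⊔v R, with R a predicate. In particular, there is a low such interpretation.
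- **(c)** Every finitary interpretation with that property has PA degree.

The language of Theorem 1 properly contains those of CL3 and CL4. Part (b) strengthens both known theorems even on their own languages, and (c) shows that it is optimal.

**Theorem 2.** A tame sentence, possibly with equality and function letters, is provable in L if and only if it is logically valid. A solution can be computed from a proof.

This language contains those of both CL4 and CL12.

**Theorem 3.** Add one operator O, without its dual, to the language of CL3.

- **(a)** If O is !, !ₚ or ⋀, then validity and logical validity are both Π¹₁-hard. Two occurrences of O suffice.
- **(b)** If O is ?ₚ or ⋁, then validity is Π¹₁-hard. One occurrence suffices.

For the four parallel operators, validity is Π¹₁-complete.

Thus the question in [7] has a negative answer, and the one-operator extensions of CL3 are classified as follows.

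| Added operator | Validity | Logical validity |
|---|---|---|
| ? | axiomatized by N | axiomatized by L |
| ?ₚ or ⋁ | Π¹₁-complete | axiomatized by L |
| !ₚ or ⋀ | Π¹₁-complete | Π¹₁-hard |
| ! | Π¹₁-hard | Π¹₁-hard |

## 2. Games and units

Games, static games, machines (HPMs) and the operators of CL3 are as in [2]. Equality and function letters occur in sentences only in Theorem 2. Bound variables are assumed distinct. A formula with free variables is treated as its ⊓-closure: the machine receives their values as first moves instead of reading them from its valuation tape.

As in [2], interpretations over ℕ may depend on *hidden variables* that do not occur in the sentence. The machine can read their values on the valuation tape. We reserve a variable ξ that occurs in no sentence.

A general letter P is interpreted by static games P(ā) whose legal runs do not depend on the arguments ā. This convention does not change the valid CL4-sentences, because the counter-interpretations in [3] satisfy it.

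A move in ⋀xA(x) or ⋁xA(x) has the form c.α, and makes the move α in the copy A(c). For ! and ? we use the definition in [6], which is equivalent to the original one in [1]. There is a copy of A for each infinite bit sequence, called a *thread*. A move w.α, with w a finite bit string, makes α in all threads extending w. In all four cases a run is legal if its moves have the stated form and it is legal in every copy. The machine must win all copies for ⋀ and !, and some copy for ⋁ and ?.

We use three known facts.

1. All these operations preserve staticness [1, 6].
2. For static games, a strategy may assume that the environment moves only when granted permission, provided permission is granted infinitely often. Such a strategy converts effectively into an HPM [2, Proposition 3.2].
3. Suppose A is static and the machine copies all the environment's moves between A and ¬A, with any delay, making no other moves there. Then it is not the first to move illegally, and if the play is legal it wins at least one of the two. This is the copycat argument behind Rule C of [3].

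Fix a sentence F. Adapting terminology from [5], a **unit** is an occurrence of a subformula of F, together with a constant for each ⋀ or ⋁ above it and a thread for each ! or ? above it. Units form a tree.

A legal run may *resolve* a choice unit by selecting a component or a constant. A unit is *active* if all choice units above it have been resolved towards it. The formula of an active unit is obtained by substituting the constants selected above it.

Given an interpretation and values for the variables bound above by ∀ and ∃, active units have truth values:

- An elementary literal has its usual value. A general literal is true if the machine wins the subrun played in it.
- An unresolved ⊓ is true and an unresolved ⊔ is false. A resolved unit has the value of its selected child.
- The operators ∧, ⋀, ! take the conjunction of their children, and ∨, ⋁, ? take the disjunction.
- The quantifiers ∀ and ∃ are classical.

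By the definitions of the operations, the machine wins a legal run exactly when the root is true.

The following lemma isolates the diagonal device of [2].

**Lemma 4.** Every valid sentence is uniformly valid.

*Proof.* Suppose F is not uniformly valid, and list the machines as H₀, H₁, …. Let H′ₑ simulate Hₑ with the value of ξ overwritten by e. Then H′ₑ loses F under some interpretation and valuation. Freeze the hidden variables at that valuation to get an interpretation Iₑ without hidden variables.

The real run is a ⊤-delay of the simulated run. By staticness, Hₑ therefore loses F under Iₑ on a valuation with ξ=e. The interpretation that acts as Iₑ when ξ=e defeats every machine. ∎

## 3. The calculi

A **state** has the form Θ ⇒ E. Here Θ is a finite set of closed classical literals, possibly including equations, and E is a tame sentence with three kinds of decoration.

- Each ∀ has its own function symbol, its *label*. The arity is the number of ∃ quantifiers above it.
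- Each ? has a nonempty list of *components*, written ?(B₁,…,Bₘ).
- Each ⋁xA(x) has, besides its *template* A(x), a finite list of *opened components* B_c, indexed by distinct constants c.

To prove F means to prove ∅ ⇒ F, where each ? has one component and nothing is opened.

An occurrence is at the **surface** if it is not inside a choice operator or a template. For surface occurrences G, define a classical formula ‖G‖ as follows.

- In an elementary literal, replace each variable bound by a ∀ with label f by f(ȳ), where ȳ lists the ∃-variables above that ∀.
- General literals and ⊔-formulas become ⊥, and ⊓-formulas become ⊤. This applies to connectives and quantifiers alike.
- The operation commutes with ∧, ∨ and ∃, and ‖∀xB‖=‖B‖.
- A ? or ⋁ becomes the disjunction of ‖B‖ over its components B. The empty disjunction is ⊥.

A state is **stable** if Θ entails ‖E‖ in classical logic with equality.

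To *resolve* a choice occurrence is to replace it by one of its immediate subformulas, substituting a constant in the quantifier case. Every rule below has conclusion Θ ⇒ E. New symbols must not occur in the conclusion.

Both calculi have the following four rules.

- **Choose.** The premise is ∅ ⇒ E′, where E′ resolves a surface ⊔ that lies outside every ?.
- **Branch.** Take a surface ⊔ in a component Bᵢ of the innermost ? above it. Make a copy of Bᵢ with new labels and with that ⊔ resolved. The premise is Θ ⇒ E′, where E′ appends the copy to the components of that ?.
- **Match.** The premise is ∅ ⇒ E′, where E′ replaces two surface general literals P(t̄), ¬P(t̄′) by q(t̄), ¬q(t̄′). Here q is a new letter from a separate stock of auxiliary elementary letters.
- **Wait.** The conclusion must be stable. The premises are all states Θ ⇒ E′ in which E′ resolves one surface ⊓.

The calculus **L** has one further rule.

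- **Open.** For a surface ⋁xA(x) and an unopened c, the premise adds the component B_c=A(c), with new labels.

The calculus **N**, for ⋁-free sentences, instead has two further rules.

- **Name.** Take the label f of a surface ∀ and constants c̄. The premises are Θ∪{f(c̄)=d} ⇒ E, for all constants d.
- **Cases.** Take an elementary atom α whose arguments are constants. The premises are Θ∪{α} ⇒ E and Θ∪{¬α} ⇒ E.

Where Wait or Name calls for all constants, we require only those occurring in the conclusion or in c̄, and one more. The rules are invariant under permutations of constants. So proofs of the omitted premises, of the same height, can be computed from those given. We include a classical proof of stability with each use of Wait. Proofs are then finite and mechanically checkable.

Choose, Wait and Match adapt Rules B1/B2, A and C of [2, 3]. Branch and Open are relatives of the replication rule of CL12. Name and Cases let the machine pursue all guesses in parallel. The guesses must be discarded at an irrevocable move, which is why Choose and Match erase Θ.

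**Example.** Consider Markov's principle

!⊓x(p(x)⊔¬p(x)) ∧ ∃y p(y) → ⊔z p(z).

Its normal form contains ∀y¬p(y), with a nullary label f. Working upwards, use Name to assume f=d, Branch to ask about d, and then Wait. If the answer is p(d), Choose d for z and finish by Wait. If the answer is ¬p(d), the state is already stable because f=d. So N proves this sentence. It is not logically valid, since the witness may have no name.

## 4. Soundness

Given a proof of F, we describe a strategy in the sense of Fact 2. We may assume that the environment plays legally.

### The strategy

The machine fairly interleaves a growing set of *processes*, granting permission between steps. A process holds a proof of a state Θ ⇒ E and records a thread for each component of each ? in E.

Initially there is one process. It holds the given proof, and all its threads, including those inside templates, are 0^ω. The recorded threads and the indices of opened components assign a unit λ(G) to each surface occurrence G.

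A process acts according to the last rule of its proof.

- **Wait.** Keep checking whether λ(G) is resolved for some surface ⊓-occurrence G. If it is, pass to the corresponding premise.
- **Open.** Pass to the premise.
- **Name or Cases.** Create, one at a time, a child process for each premise. For Name this includes every constant d. Children inherit the recorded threads.
- **Choose.** Make the indicated move, terminate all other processes, and pass to the premise.
- **Match.** Start a permanent copycat between the two units, including earlier environment moves. Terminate all other processes and pass to the premise.
- **Branch.** Let v₁,…,vₖ be the recorded threads above the chosen ⊔, outermost first. Let n exceed the length of every bit string in the run so far. Make the indicated choice at the addresses

  v₁↾n, …, vₖ₋₁↾n, (vₖ↾n)1.

  Pass to the premise. Give the new component the thread (vₖ↾n)10^ω, and copy the threads recorded inside the old component.

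Every live process satisfies two invariants.

1. For surface G, the unit λ(G) is active, and the choices above it agree with those that produced G.
2. For every ⊔ still present in E, the corresponding units are unresolved. For every general literal still present, the machine has not moved in the corresponding units.

In (2), an occurrence inside a template corresponds to the units in all unopened copies.

Wait, Open, Name and Cases make no move and preserve the invariants. Choose and Match remove the occurrences they use and terminate all other processes.

For Branch, note that each recorded thread has the form w0^ω, with w empty or already occurring in the run. All units addressed by the move have the same history as the unit of the chosen ⊔, so the move is legal. No previously recorded thread, in any process, extends (vₖ↾n)1. Hence the move affects no unit corresponding to an old occurrence. Before the move, the new component's units had the same histories as the old component's units. So the invariants hold for the new component too.

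By the invariants and Fact 3, the machine plays legally.

### The strategy wins

Fix an interpretation, a valuation and a resulting run. After each Choose or Match, the sole survivor holds a proof of smaller height than the previous survivor. So these steps occur finitely often. Let π be the survivor of the last one, or the initial process if there is none. Its set Θ is empty, and neither it nor its descendants are ever terminated.

Suppose Match introduced q for P. Let q(ā) hold if the subrun in the positive unit is won by the machine as a run of P(ā). By Fact 3, each of the two q-literals implies the truth of its unit. Interpret unused auxiliary letters arbitrarily.

For each active ∀-unit U, choose a function f_U of the ∃-variables above U. Do this from the root downwards, giving earlier ∀-variables the values of their functions. The value of f_U is to falsify the child of U whenever some value does. In a process, interpret the label of a surface ∀-occurrence G as f_{λ(G)}. Surface ∀-occurrences persist and keep their units, so descendants inherit this interpretation.

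Follow π. At each Name or Cases, follow the child whose new assumption is true. For Name such a child exists because N is used over ℕ, where every element is a constant. Proof heights decrease, so we reach a process that stays forever at a Wait. Its state Θ ⇒ E is stable and Θ is true. Hence ‖E‖ is true.

We claim that, for every surface G and all values of the ∃-variables above it, ‖G‖ implies the truth of λ(G). Here the ∀-variables above G take the values of their functions. The proof is by induction on G.

- Ordinary elementary literals are immediate, and auxiliary literals were treated above.
- For a general literal or a ⊔, we have ‖G‖=⊥.
- A surface ⊓ is never resolved, since the process waits forever. Its unit is true.
- The cases ∧, ∨ and ∃ are immediate.
- For ? or ⋁, a true disjunct gives a true copy.
- For ∀, the child is true at the value of f_{λ(G)}, and hence at every value.

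Resolved choice units pass truth upwards. So the root is true. This proves soundness and effective extraction for both calculi. ∎

## 5. Completeness

**Proposition 5.** Suppose F is unprovable in the relevant calculus. For every machine H and valuation, there are a run of H and an interpretation without hidden variables under which H loses F. For N, the universe can be taken to be ℕ.

With §4 and Lemma 4, this proves Theorem 2 and Theorem 1 apart from (b) and (c).

Each P(ā) will be a game in which the environment plays a number u and then the machine plays a number v. A player who fails to move loses. The winner of a complete play (u,v) is specified later. This already fixes the legal runs. If H moves illegally it loses, so assume that it does not.

### Representing the position

The environment maintains an unprovable state Θ ⇒ E, initially ∅ ⇒ F. To *apply* a rule means to replace the state by an unprovable premise. One exists whenever the rule is applicable. New labels and letters are always taken to be previously unused.

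The environment also maintains a partial map h from active units to surface occurrences of E. It sends the root to E, and satisfies the following conditions for U in its domain.

- **(R1)** If U is a resolved choice unit, its selected child has the same image as U.
- **(R2)** If U is a literal or an unresolved choice unit, h(U) is the formula of U, apart from decorations and the renaming done by Match.
- **(R3)** Otherwise U and h(U) have the same main operator.
  - For ∧, ∨, ∀ and ∃, children map to corresponding children.
  - For ?, every child maps to some component of h(U).
  - For ⋁, the templates agree, and child c maps to B_c if c is opened. The other children are outside the domain, and no move registered so far was made in them.
- **(R4)** For some n, the map h depends only on the first n bits of each thread.

When a choice is resolved or a component is opened, the newly exposed formula is untouched: each ? in it has one component, and nothing in it is opened. So h extends uniquely to the newly exposed units. We make these extensions without further comment.

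### The environment's strategy

In clock cycle s, the environment performs the following stage.

**Step 1. Register the machine's latest move, if there is one.** First apply Open finitely often, from the root downwards, to bring all addressed units into the domain of h. A move in a general literal is simply recorded. For a choice outside every ?, apply Choose.

Now suppose the move is a choice inside some ?. The addressed units have finitely many images G. Apply Branch to each such G, using the machine's choice. For each addressed unit U, let T be the child of the innermost ?-unit above U that contains U. Redirect T and the units below it to the corresponding occurrences in the new component. Only one addressed unit lies at or below T, so this is well defined. It restores (R1)–(R4).

**Step 2. Play in the general literals in the domain of h.** In each positive literal not yet started, play a previously unused number u. In each negative literal with an unanswered machine move, reply with a previously unused number v. This use of fresh moves to detect copycats is as in [5].

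A pair (u,v) can thus be the complete play of at most one positive unit and at most one negative unit. Whenever a positive and a negative unit with the same letter acquire the same complete play, apply Match to their images. These units lie outside every ?, so each is the only literal unit with its image.

**Step 3. Expand the state.**

- For L, take each ⋁ at the surface at the start of this step and open all its unopened components c≤s.
- For N, use fixed enumerations of the terms f(c̄) and of the elementary atoms with constant arguments. Apply Name to each of the first s terms whose symbol labels a surface ∀ and which has no equation in Θ. Apply Cases to each of the first s atoms that occurs in Θ neither positively nor negatively.

**Step 4. While the state is stable, apply Wait.** Each application resolves an occurrence G. Make the same choice in all unresolved ⊓-units mapped to G. By (R4), with n also exceeding the lengths of all bit strings in the run, finitely many legal moves do this. Each application removes a choice operator from E, so the loop ends.

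Let Θₛ ⇒ Eₛ and hₛ be the state and map at the end of stage s. This state is not stable. Every unit active in the final run belongs to the domain of hₛ for all large s.

### The interpretation

Choose structures Mₛ, in the full signature including all labels and auxiliary letters, such that

Mₛ ⊨ Θₛ and Mₛ ⊨ ¬‖Eₛ‖.

Let M be their ultraproduct by a nonprincipal ultrafilter. "Almost all" refers to this ultrafilter. For L, let D be the universe of M. For N, let D={c^M : c a constant}. Interpret constants and elementary letters on D as in M, and likewise function letters in the case of L.

For a general letter P, decide a complete play (u,v) of P(ā) as follows.

> **(∗)** If (u,v) is the play of two P-units matched using q, the machine wins exactly when q(ā) holds. Otherwise the machine wins exactly when (u,v) is not the play of a positive P-unit.

A matched unit then has the truth value of its q-literal. Every unmatched active general literal is false. This follows from (∗) if its play is complete. If its play is incomplete, the machine has failed to move.

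For an active ∀-unit V, let f_{V,s} be the label of hₛ(V). For a tuple b̄=[b̄ₛ] from D, put

w_V(b̄) = [ f_{V,s}^{Mₛ}(b̄ₛ) ].

**Claim A.** w_V(b̄) belongs to D.

*Proof.* Only N needs an argument. Since F has no ⋁, there are finitely many units outside all scopes of ?. So Choose and Match are applied finitely often, and after that Θ only grows.

The label f_{V,s} changes only when V is redirected. This requires the machine to resolve a ⊔-unit whose list of threads is an initial part of V's list. There are finitely many such units, and each is resolved at most once. Hence f_{V,s} is eventually a fixed symbol f.

Write b̄=c̄^M. By Step 3, some equation f(c̄)=d lies in Θₛ for all large s. Thus w_V(b̄)=d^M. ∎

**Claim B.** Let U be active. Give the ∃-variables above U values b̄ from D, and give the ∀-variables above U the values of their functions w_V. If U is true under this assignment, then Mₛ ⊨ ‖hₛ(U)‖[b̄ₛ] for almost all s.

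*Proof.* Use induction on the subformula of U.

- For elementary literals and matched general literals, this is the definition of the ultraproduct.
- Unmatched general literals and unresolved ⊔-units are false.
- For an unresolved ⊓-unit, ‖hₛ(U)‖=⊤.
- A resolved unit eventually has the same image as its selected child.
- The cases ∧ and ∨ follow from the filter laws. For ∃, represent a witness by a sequence.
- If U is a true ∀-unit, its child is true at w_U(b̄), which lies in D by Claim A. Apply the induction hypothesis.
- If U is a true ?- or ⋁-unit, fix a true child U′. For all large s, (R3) makes ‖hₛ(U′)‖ a disjunct of ‖hₛ(U)‖. Apply the induction hypothesis to U′. ∎

Since every Mₛ falsifies ‖Eₛ‖, the root is false and H loses.

For N, pull the interpretation back along the surjection c↦c^M from ℕ to D. As F has no equality or function letters, this preserves the truth values of units. Proposition 5 follows. ∎

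In this last interpretation, Step 3 gives:

> **(∗∗)** An elementary atom with constant arguments is true exactly when it belongs to Θₛ for all large s.

## 6. One counter-interpretation in every PA degree

We use classical facts due to Scott, Solovay, and Jockusch and Soare; see [10]. A degree is *PA* if it computes a member of every nonempty computably bounded Π⁰₁ class. Equivalently, it computes a set separating {n : φₙ(n)=0} from {n : φₙ(n)=1}. There are low PA degrees.

To prove Theorem 1(b), we construct a nonempty computably bounded Π⁰₁ class of triples (X,j,Y), each of which gives the required interpretation.

**The selector X.** Require X to select a member of each nonempty finite list of states, subject to this condition for every t: if the selected state has a proof with code at most t, then so does every state in the list.

This is a Π⁰₁ condition. It can be met by selecting an unprovable state if there is one, and otherwise a state whose least proof code is largest. Any such X selects an unprovable state whenever the list contains one.

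With oracle X, the strategy of §5 is effective. For each F, e and i, run it against Hₑ on the valuation giving ξ the code ⟨F,e,i⟩ and all other variables the value 0. Stop if Hₑ moves illegally or the strategy gets stuck. The latter can happen only when F is provable.

Call a stage *critical* if it applies Choose or Match, or registers or makes a move in a general literal. Fix F and e, and let r(i) be the number of critical stages in play i. Then r(i)≤n, where n=3|F|, and the relation r(i)≥m is uniformly X-computably enumerable.

After the last critical stage, all plays and matches in general literals are final, and Θ only grows. By (∗) and (∗∗), there is therefore a partial X-computable function

ψ^X(F,e,i,m,α) ∈ {0,1}

with the following property. If F is unprovable, the play is legal and m=r(i), then ψ^X gives the interpretation constructed in §5. Here α ranges over atoms p(c̄) and over queries "who wins the play (u,v) of P(c̄)?" To compute ψ^X, wait for m critical stages to finish, read off the plays and matches, and wait for Θ to decide any atom needed.

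**The guess j.** We need a function j(F,e,i)≤n that equals r(i) for some i. For m≤n and k∈ℕ, put

W_{m,k} = {i≥k : r(i)≥m}.

Compute ℓₖ such that (n/(n+1))^{ℓₖ} < 2^{−k−2}/(n+1). Impose the following Π⁰₁ condition on (X,j), for all F, e, m and k:

> If ℓₖ elements are enumerated into W_{m,k}, then j(F,e,i)=m for at least one of the first ℓₖ of them.

For fixed X, F and e, choose the values of j independently and uniformly from {0,…,n}. The probability that some condition fails is less than 1/2. So a suitable j exists.

For any suitable j, let m=limsup r(i), and choose k such that r(i)≤m for all i≥k. Then W_{m,k} is infinite. Hence some i satisfies j(F,e,i)=m=r(i).

**The interpretation Y.** Require Y to be a total 0/1-valued function with

Y(⟨F,e,i⟩,α) = ψ^X(F,e,i,j(F,e,i),α)

whenever the right side converges. This is again a satisfiable Π⁰₁ condition.

Let Y(k,·) specify the interpretation of all letters when ξ=k. This interpretation is finitary, has ξ as its only hidden variable, and is uniformly Y-computable.

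Suppose F is unprovable and Hₑ is any machine. Take i with j(F,e,i)=r(i). In play i, either Hₑ moves illegally, or Y specifies exactly the interpretation under which §5 shows that it loses. So no machine wins F. Every PA degree computes a triple in our class, which proves Theorem 1(b). ∎

## 7. Lower bounds

Express arithmetic with relation letters, using an ordinary letter ≈ for equality. Add a unary letter ρ and binary letters t and g. Let Q be a classical sentence saying that:

- ≈ is an equivalence relation and a congruence for all these letters;
- modulo ≈, the arithmetic letters define a model of PA⁻, the finitely axiomatized theory of nonnegative parts of discretely ordered rings.

Arithmetic terms are abbreviations. We write n̄ for the nth numeral of the model, which need not be the element named by the constant n. Modulo ≈, a model of Q is either standard or has an element above all numerals.

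### Proof of Theorem 1(c)

Let Aᵢ(x) be a Σ₁ formula expressing φₓ(x)=i, and put

τ = Q ∧ ∀x(A₀(x)→¬ρ(x)) ∧ ∀y(A₁(y)→ρ(y)).

The sentence τ has a model on ℕ, so ¬τ is unprovable. If ¬τ is incomputable under a finitary interpretation, then τ is true at some valuation. Only finitely many values of that valuation matter, so the interpretation computes the resulting model.

Search in this model for representatives of the numerals. Since PA⁻ proves all true Σ₁ sentences, {n : ρ(n̄)} is a separating set. So the interpretation has PA degree. ∎

### The reduction for Theorem 3

Let S be the set of arithmetic sentences θ, with the extra letter ρ, that hold in (ℕ,R) for every R⊆ℕ. This set is Π¹₁-complete. As in the classical argument for ω-logic, it suffices to detect nonstandard models. We give sentences J with two properties.

1. One machine wins J in every nonstandard model of Q.
2. Every machine can be defeated on J in standard arithmetic, for a suitable interpretation of t and g. The letter ρ does not occur in J.

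Put F_θ = (Q → θ∨J).

If θ∈S, the machine in (1) wins F_θ under every interpretation: either Q is false, or the model is standard and θ is true, or J is won. If θ∉S, interpret ρ by a set falsifying θ. By (2), F_θ is neither uniformly nor logically valid, and by Lemma 4 it is not valid. So θ↦F_θ is the required reduction.

For part (a), property (1) will hold in all universes. For part (b), it will hold over ℕ.

### Proof of Theorem 3(a)

Let O be ! or !ₚ; the latter also covers ⋀. Put

**J = ∃a O ∃w∃z ( z<a ∧ ⊓b(b≈w) ∧ O ⊓x⊔y(x≈z → y≈w) ).**

*Property (1).* Call an environment move choosing x a *question*. In each outer copy to which a question applies, the machine answers with the constant chosen for b in that copy before the question. If there is none, it answers with the constant 0. For ! this takes finitely many moves per question, because the earlier position depends on only finitely many bits of the outer thread.

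In a nonstandard model, take a above all numerals and fix an outer copy.

If b is never chosen there, let w be the element named by 0 and take any z<a. Every answer in this copy is 0, so all three conjuncts are true.

If b is chosen, take w=b. Only finitely many questions preceded that choice. Take z<a not equivalent to any constant asked in them. Earlier questions are then won because x≈z fails, and later ones because y=b. Inner copies without a question are won automatically.

So every outer copy is won.

*Property (2).* For !, let "copy k" mean the thread 1ᵏ0^ω, addressed by the string 1ᵏ0. These addresses are pairwise incompatible.

For each a∈ℕ, the environment plays as follows in outer copy a. For each k<a, it asks x=k in inner copy k. If all these questions are eventually answered, it chooses b different from all the answers.

Fix any value a of the outermost variable. We show that outer copy a is false. If one of its questions is unanswered, the last conjunct is false. Otherwise, truth would require w=b and z<a. But in inner copy z we have x=z and y≠b, so that copy is false. Hence J is lost. ∎

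### Proof of Theorem 3(b)

Now let J be

**[ ⊓u′ t(u′,0̄) ∧ !ₚ ⊔u⊓v⊓y ∀x( t(u,x) → t(v,x+1) ∧ g(y,x) ) ] → ∃a∀w∃z( z<a ∧ g(w,z) ).**

In negation normal form, its only infinitary operator is one ?ₚ, which is a vacuous ⋁. Roles are reversed in the antecedent. Thus the machine chooses u′. In copy k, the environment chooses a constant uₖ and the machine then chooses v and y.

*Property (1).* When u₀ appears, the machine chooses u′=u₀. When uₖ and uₖ₊₁ have appeared, it chooses v=uₖ₊₁ and y=k in copy k.

If the antecedent is true, every uₖ appears. Induction on k then gives t(uₖ,k̄) and g(k,k̄) for every k∈ℕ. Every element of the universe is one of the constants k. So any a above all numerals witnesses the consequent.

*Property (2).* The environment chooses uₖ=k for all k. We may assume the run is legal. Let k₀ be the machine's choice of u′, and let kₓ₊₁ be its choice of v in copy kₓ, for as long as these choices exist. Define:

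- t(u,x) holds exactly when kₓ exists and equals u;
- g(w,x) holds exactly when kₓ exists and the machine chose y=w in copy kₓ.

The first conjunct of the antecedent is true, whether or not it is resolved. A copy in which the machine has not made both choices is true. Every other copy is true by the definitions of t and g.

For each z, at most one w satisfies g(w,z). Since a standard number has finitely many predecessors, the consequent is false. ∎

### The upper bound

Let F have only elementary letters and no ! or ?. By Lemma 4, F is valid exactly when some machine wins for all relations on ℕ, all valuations and all computation branches. There are no threads, so the winning condition is arithmetical in these data, uniformly in F. A number quantifier followed by universal set quantifiers gives a Π¹₁ condition; the varying arithmetical level is absorbed by quantifying universally over correct truth assignments to the units. This completes Theorem 3. ∎

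## 8. Scope

Theorems 1 and 2 exclude general letters inside ?, and I do not know whether that restriction can be removed. They do not subsume CL15, the systems for sequential and toggling operators [9], or the resource bounds proved for CL12. Theorem 3 uses blind quantifiers, so it does not decide whether the full propositional fragment is axiomatizable.

## References

Items 1–9 are by G. Japaridze.

1. Introduction to computability logic. *Ann. Pure Appl. Logic* 123 (2003), 1–99.
2. From truth to computability I. *Theoret. Comput. Sci.* 357 (2006). arXiv:cs/0407054.
3. From truth to computability II. *Theoret. Comput. Sci.* 379 (2007). arXiv:cs/0501031.
4. A logical basis for constructive systems. *J. Logic Comput.* 22 (2012). On the system CL12 of computability logic. *Log. Methods Comput. Sci.* 11(3:1) (2015).
5. The taming of recurrences in computability logic through cirquent calculus, Parts I and II. arXiv:1105.3853 and arXiv:1106.3705.
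6. A new face of the branching recurrence of computability logic. arXiv:1102.1054.
7. A survey of computability logic. arXiv:1612.04513.
8. Fundamentals of computability logic 2020. arXiv:1904.01431.
9. Sequential operators in computability logic. arXiv:0712.1345. Toggling operators in computability logic. arXiv:0904.3469.
10. C. G. Jockusch and R. I. Soare. Π⁰₁ classes and degrees of theories. *Trans. Amer. Math. Soc.* 173 (1972), 33–56.
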